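\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[top=35mm, bottom=25mm, left=30mm, right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kr}{\Bbbk}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ep}{\epsilon}
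\newcommand{\sus}{\subseteq}
\newcommand{\oB}{\overline B}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Ideals specializing to letterplace ideals]
{Ideals specializing to letterplace ideals and deformations of polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a finite poset and $\cJ$ a finite poset ideal in $\Hom(P,\NN)$.
For any term order we determine all ideals whose initial ideal is the
letterplace ideal $L(\cJ,P)$. They form an affine space, with coordinates
read off from the boundary of $\cJ$. For a suitable order, and after
adjoining variables, one of them is a prime ideal with normal
Cohen--Macaulay quotient ring. This extends a theorem of Fl{\o}ystad on
determinantal ideals, where $P$ is a chain and $\cJ$ is principal.
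Underlying this, we show that every polarization of an Artinian monomial
ideal, over any field, has unobstructed deformations. It is therefore a smooth
point on Hilbert schemes, as conjectured by Almousa, Fl{\o}ystad and Lohne.
\end{abstract}

\maketitle

\section*{Introduction}

Let $P$ be a finite poset and $\Hom(P,\NN)$ the poset of isotone maps from
$P$ to $\NN=\{0,1,2,\ldots\}$. A finite poset ideal $\cJ\sus\Hom(P,\NN)$
has a letterplace ideal
\[ L(\cJ,P)=\bigcap_{\phi\in\cJ}\big(x_{p,\phi(p)} \mid p\in P\big), \]
a Cohen--Macaulay monomial ideal of codimension $|P|$, see \cite{FGH} and
\cite{Fl}. When $P$ is a chain and $\cJ$ consists of all maps bounded by a
constant, it is an initial ideal of the maximal minors of a generic matrix,
\cite{Stu}. In \cite[Theorem 5.6]{Fl} G.~Fl{\o}ystad extended this to all
principal poset ideals $\cJ=\{\phi \mid \phi\leq\alpha\}$, still with $P$
a chain. He constructed determinantal ideals $I(\ell)$ having these
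letterplace ideals as initial ideals for a diagonal term order, and concluded that
the $I(\ell)$ are Cohen--Macaulay. Here we let $P$ be any finite poset and
$\cJ$ any finite poset ideal, and we find {\it all} ideals with initial
ideal $L(\cJ,P)$, for {\it every} term order.

\medskip
\noindent{\bf Ideals with a letterplace initial ideal.}
Put $\alpha(p)=\max\{\phi(p)\mid\phi\in\cJ\}$ and
$m_p=x_{p,0}x_{p,1}\cdots x_{p,\alpha(p)}$. Let $S$ be a polynomial ring
over a field $\kr$ in these variables, and possibly finitely many others.
Consider a map $\phi\in\cJ$ and a map $\phi'\leq\alpha$, not necessarily
isotone, which differs from $\phi$ only at $p$ and is not in $\cJ$. The
variables in the two graphs generate a prime ideal. Let $N_p$ be the
intersection of these primes over all such pairs. We call a monomial
{\it $p$-free} if it is in $N_p$ and not in $L(\cJ,P)$.

\begin{main}
Let $\cJ\sus\Hom(P,\NN)$ be a nonempty finite poset ideal.
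\begin{itemize}
\item[a.] Fix a term order on $S$. For each $p\in P$ choose any linear
combination $g_p$ of $p$-free monomials smaller than $m_p$. There is exactly
one ideal $I$ with $\ini(I)=L(\cJ,P)$ such that, for each $p$, the $p$-free
part of the normal form of $m_p$ modulo $I$ is $-g_p$. Every ideal with this
initial ideal arises so, and is Cohen--Macaulay of codimension $|P|$.
\item[b.] There is a prime ideal $I(\cJ,P)$, homogeneous for a positive
grading on a polynomial extension of $S$, whose quotient ring is normal
and Cohen--Macaulay, and whose initial ideal for a lexicographic order is
generated by $L(\cJ,P)$.
\item[c.] The deformations of $L(\cJ,P)$ are unobstructed.
\end{itemize}
\end{main}

These are Theorems \ref{thm:main} and \ref{thm:prime} and Corollary
\ref{cor:hilb}. Each determinantal ideal $I(\ell)$ is one point of an affine
space as in part a. For general $P$ we do not claim that the equations are
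minors of a matrix. They are obtained by a recursion with integer
coefficients. Finiteness of $\cJ$ cannot be dropped, Remark
\ref{rem:infinite}.

\medskip
\noindent{\bf Polarizations.}
Parts a and c hold for every polarization of an Artinian monomial ideal, a
class which contains the ideals above and is described in \cite{AFL} and
\cite{FGM}. A.~Almousa, G.~Fl{\o}ystad and H.~Lohne conjectured in
\cite[Section 3]{AFL} that every first order deformation of such a
polarization lifts to a global deformation, so that the polarization is a
smooth point on any Hilbert scheme. Lohne \cite{Lo} had shown smoothness for
the standard and box polarizations of powers of the maximal ideal.
Fl{\o}ystad and A.~Nematbakhsh \cite{FN} had shown that the quadratic
letterplace ideal $L(2,P)$ is unobstructed and deforms to a rigid ideal when
the Hasse diagram of $P$ is a rooted tree, and they conjectured that their
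results extend to all $P$. For the cotangent cohomology of squarefree
monomial ideals see \cite{AC1}, \cite{AC2} and \cite{Ne}.

We prove the unobstructedness and smoothness statements of both conjectures
in full. We also show that each polarization deforms, over a polynomial ring,
to a finitely generated rigid algebra, and that each first order deformation
lifts to a finitely generated flat $\kr[t]$-algebra, Theorem
\ref{thm:global}. One point is left open. Our global families are defined by
polynomials when a positivity condition holds, but in general only by
elements of an \'etale extension of the polynomial ring.

\medskip
\noindent{\bf The method.}
The ideal is a union of components of the complete intersection
$(m_p)_{p\in P}$, and so is linked, in the sense of \cite{PS}, to the union
of the other components, see \cite{FGM}. A deformation $(f_p)$ of the complete
intersection induces one of our ideal precisely when it smooths none of the
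nodes along which the two unions meet. The main observation is that the smoothing
parameters of all the nodes in direction $p$ are read off from the single
expression
\[ \Psi_p(f)=m_p\,\log\Big(\frac{f_p}{m_p}\Big)\prod_{q\neq p}\frac{m_q}{f_q}. \]
They are therefore compatible, and one correction of $f_p$ removes them all.
The computation uses the classical multidimensional residue,
\cite[Chapter 5]{GH}. It is similar in spirit to R.~Friedman's relations
among smoothings of nodes, \cite{Fr}.

\medskip
Section \ref{sec:setting} gives the combinatorial setting. In Section
\ref{sec:inf} we state the description of infinitesimal deformations and
apply it to Hilbert schemes. Section \ref{sec:main} classifies the ideals with
given initial ideal, Section \ref{sec:prime} constructs the prime ideals,
and Section \ref{sec:global} treats global deformations and rigidity. The
statements on infinitesimal deformations are proved in Section
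\ref{sec:proof}, which is independent of Sections
\ref{sec:main}--\ref{sec:global}.

\section{Transversals and letterplace ideals}\label{sec:setting}

We describe a class of monomial ideals containing the letterplace ideals,
and the monomials which will serve as coordinates.

\subsection{Transversals and edges}
Let $V$ be a finite set and $S=\kr[x_V]$. Let $V_p$, for $p$ in a finite
set $P$, be disjoint nonempty subsets of $V$. They need not cover $V$. Put
$m_p=\prod_{z\in V_p}x_z$, and for $W\sus V$ let $\fp_W=(x_z\mid z\in W)$.

A {\it transversal} is a set consisting of one element from each $V_p$.
The minimal primes of the complete intersection $(m_p)_{p\in P}$ are the
$\fp_\phi$ with $\phi$ a transversal. An {\it edge in direction $p$} is a set
$e=\psi\cup\{v,w\}$, where $v\neq w$ are in $V_p$ and $\psi$ consists of one
element $\psi_q$ from each $V_q$ with $q\neq p$. Its {\it ends} are the
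transversals $\psi\cup\{v\}$ and $\psi\cup\{w\}$.

Let $\cT$ be a nonempty set of transversals and put
\[ L=\bigcap_{\phi\in\cT}\fp_\phi,\qquad R=S/L. \]
An edge is {\it inner} if both its ends are in $\cT$, and a {\it boundary
edge} if exactly one is. Write $\cT_W$ for the set of $\phi\in\cT$ contained
in $W$.

\begin{definition}
The set $\cT$ is {\it hereditarily connected} if for every $W\sus V$, any two
elements of $\cT_W$ are joined by a path of edges whose ends are all in $\cT_W$.
\end{definition}

\begin{lemma}
If $R$ is Cohen--Macaulay, then $\cT$ is hereditarily connected.
\end{lemma}

\begin{proof}
The minimal primes of the localization of $R$ at $\fp_W$ correspond to the
elements of $\cT_W$. A Cohen--Macaulay local ring is connected in codimension
one, \cite{Ha}, and two components meet in codimension one exactly when they
are the ends of an edge.
\end{proof}

\begin{example}\label{ex:lp}
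Let $P$ be a poset and $\cJ\sus\Hom(P,\NN)$ a nonempty finite poset ideal,
with $\alpha$ as in the introduction. Take $V_p=\{p\}\times[0,\alpha(p)]$.
The transversals are the graphs of all maps $\phi\leq\alpha$, isotone or
not, and we identify a map with its graph. For $\cT=\cJ$ we have
$L=L(\cJ,P)$ by \cite[Proposition 1.11]{Fl}, and $R$ is Cohen--Macaulay by
\cite[Section 4]{Fl}.

When $\cJ$ consists of all isotone maps to $\{0,1\}$ we write $x_p=x_{p,0}$
and $y_p=x_{p,1}$. Then $L$ is $L(2,P)=(x_py_q\mid p\leq q)$.
\end{example}

\begin{example}
Let $L$ be a polarization, in the sense of \cite{AFL}, of an Artinian
monomial ideal in $n$ variables. It is squarefree and Cohen--Macaulay of
codimension $n$. It contains the polarizations $m_1,\ldots,m_n$ of the pure
powers, and these involve disjoint sets of variables. So $L$ comes from a
hereditarily connected set of transversals.
\end{example}

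{\it From now on $\cT$ is hereditarily connected.} This condition does not
depend on $\kr$.

\subsection{Free monomials}
\begin{definition}
Let $N_p$ be the intersection of the $\fp_e$, where $e$ runs through the
boundary edges in direction $p$. It is $S$ if there are none. A monomial is
{\it standard} if it is not in $L$. It is {\it $p$-free} if it is standard
and in $N_p$.
\end{definition}

Every boundary edge contains an element of $\cT$, so $L\sus N_p$. Hence the
$p$-free monomials are a basis of $N_p/L$, and monomials outside $N_p$ are
standard.

\begin{example}\label{ex:chain}
Let $L=L(2,P)$ for the chain $1<2<3$. The boundary edges in direction $2$
are $\{x_1,x_2,y_2,x_3\}$ and $\{y_1,x_2,y_2,y_3\}$, where we write variables
for their indices. Treating the other directions likewise we find
\[ N_1=L+(x_1,y_1,x_2),\quad N_2=L+(x_2,y_2,y_1x_3),\quad
N_3=L+(x_3,y_3,y_2). \]
\end{example}

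\section{Infinitesimal deformations}\label{sec:inf}

\subsection{Coordinates on the deformations}
A {\it test ring} is an Artinian local $\kr$-algebra $(A,\fn)$ with residue
field $\kr$. A {\it deformation} of $L$ over $A$ is an ideal $I\sus A[x_V]$
whose image in $S$ is $L$ and whose quotient ring is flat over $A$. The
standard monomials are then an $A$-basis of the quotient. So for each monomial
$G\in L$ there is a unique $G_I\in I$ such that $G_I-G$ is a combination of
standard monomials. The coefficients of $G_I-G$ lie in $\fn$. Let $g_p(I)$ be
the sum of the terms of $(m_p)_I$ whose monomials are $p$-free.

\begin{theorem}\label{thm:inf}
For every test ring $(A,\fn)$ the map $I\mapsto(g_p(I))_{p\in P}$ is a
bijection
\[ \{\text{deformations of $L$ over $A$}\}\longrightarrow
\fn\otimes_\kr\bigoplus_{p\in P}N_p/L. \]
\end{theorem}

The inverse map is given by universal formulas. A {\it list} is a finite
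sequence of pairs $(p_j,\mu_j)$, $j=1,\ldots,s$, where $\mu_j$ is a $p_j$-free
monomial. To a list we attach variables $u=(u_1,\ldots,u_s)$, and we extend
the $\ZZ^V$-grading of $S$ by $\deg u_j=\deg m_{p_j}-\deg\mu_j$.

\begin{proposition}\label{pro:univ}
For every list there are series
\[ f_p=m_p+\sum_{j:\,p_j=p}u_j\mu_j+h_p\ \in\ \ZZ[x_V][[u]],\qquad p\in P, \]
with the following properties.
\begin{itemize}
\item[a.] The series $f_p$ is homogeneous of degree $\deg m_p$. The correction
$h_p$ lies in $(u)^2$ and involves only $x$-monomials outside $N_p$.
\item[b.] For every test ring $(A,\fn)$ and $a\in\fn^{\oplus s}$, the
polynomials $f_p(a,x)$ lie in a unique deformation of $L$ over $A$. If $A$ and
the variables are graded so that these polynomials are homogeneous, then this
deformation is homogeneous.
\end{itemize}
\end{proposition}

Both statements are proved in Section \ref{sec:proof}. The proof gives a
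recipe: $h_p$ is found degree by degree in $u$, by requiring that no
monomial of $S$ outside $N_p$ occurs in the series $\Psi_p(f)$ of the
introduction.

\begin{example}
Let $L=L(2,P)$, where $P$ has the relations $a<b$ and $a<c$. Take the list
$(a,x_bx_c)$, $(b,y_c)$, $(c,y_b)$. Homogeneity forces
\[ f_a=x_ay_a+u_1x_bx_c+\lambda u_1u_2u_3,\quad f_b=x_by_b+u_2y_c,\quad
f_c=x_cy_c+u_3y_b \]
for some integer $\lambda$. The monomial $1$ is not in $N_a$, and its
coefficient in $\Psi_a(f)$ is $(1+\lambda)u_1u_2u_3$. So $\lambda=-1$, and
the determinant $x_bx_c-u_2u_3$ appears, in agreement with
\cite[Subsection 4.2]{FN}.
\end{example}

\subsection{Hilbert schemes}
\begin{corollary}\label{cor:hilb}
Let $\cT$ be hereditarily connected. For instance, let $L$ be a polarization of
an Artinian monomial ideal.
\begin{itemize}
\item[a.] Every deformation of $L$ lifts along every surjection of test rings.
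\item[b.] The map $\theta\mapsto(\theta(m_p))_p$ is an isomorphism
$\Hom_S(L,R)\cong\bigoplus_pN_p/L$.
\item[c.] Let $S$ be graded by an abelian group so that the graded pieces of
$R$ have finite dimension. The multigraded Hilbert scheme of \cite{HS} is
smooth at $L$, of dimension $\sum_p\dim_\kr(N_p/L)_{\deg m_p}$.
\end{itemize}
\end{corollary}

\begin{proof}
The bijection of Theorem \ref{thm:inf} is natural in $A$, which gives a.
Over $\kr[\ep]/(\ep^2)$ the deformations correspond to the
$\theta\in\Hom_S(L,R)$, with $G_I=G+\ep\,\theta(G)$. The corrections $h_p$
vanish over this ring, so $g_p(I)=\ep\,\theta(m_p)$, and b follows.

If a deformation $I$ is homogeneous for the grading in c, then $g_p(I)$ is
homogeneous of degree $\deg m_p$. The converse holds by Proposition
\ref{pro:univ}, since the $u_j$ involved then have degree zero. So the functor
of homogeneous deformations is
$A\mapsto\fn\otimes\bigoplus_p(N_p/L)_{\deg m_p}$, and the completed local
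ring of the Hilbert scheme is a power series ring of the stated dimension.
\end{proof}

If $R$ is Cohen--Macaulay of dimension at least two, the deformations of $L$
which are homogeneous for the standard grading are the same as the embedded
deformations of $\Proj R$, see \cite{PiS}. So Grothendieck's Hilbert scheme is
also smooth at $\Proj R$. (In dimension one, $\Proj R$ is a set of reduced
points and this is clear.) In Example \ref{ex:chain} our formula gives
$10+9+10=29$, the dimension of the family of quartic scrolls in $\mathbb P^5$.

\begin{remark}\label{rem:infinite}
If infinite poset ideals $\cJ$ are allowed, every squarefree monomial ideal is
an $L(\cJ,P)$ with $P$ an antichain, \cite[Section 3]{Fl}. Among these are
obstructed ideals, such as the Stanley--Reisner ideal of the hexagon,
\cite{AC2}. There are also ideals which are not Cohen--Macaulay.
\end{remark}

\section{Ideals specializing to letterplace ideals}\label{sec:main}

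\subsection{Polynomial families}
A list is {\it positive} if the $x_z$ can be given positive integer weights
such that every $u_j$ gets positive weight. Finitely many inequalities in a
term order can always be realized by positive weights. So a list is positive
if $\mu_j<m_{p_j}$ for all $j$ in some term order.

\begin{lemma}\label{lem:poly}
For a positive list the $f_p$ are polynomials. They lie in a homogeneous ideal
$\cI\sus\kr[u,x_V]$ whose quotient ring $\cR$ is a free $\kr[u]$-module with
the standard monomials as basis.

For each monomial $G\in L$ let $\tilde G\in\cI$ be the element such that
$\tilde G-G$ is a $\kr[u]$-combination of standard monomials. Then
$\tilde G\equiv G$ modulo $(u)$. If $\mu_j<m_{p_j}$ for all $j$ in some term
order, every $x$-monomial in $\tilde G-G$ is smaller than $G$. If $R$ is
Cohen--Macaulay, so is $\cR$.
\end{lemma}

\begin{proof}
Let $I_n$ be the deformation over $\kr[u]/(u)^n$ containing the $f_p$. It is
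homogeneous, and by uniqueness $I_{n+1}$ reduces to $I_n$. The elements
$G_{I_n}$ are therefore compatible and homogeneous of degree $\deg G$. There are
only finitely many monomials in $u$ and $x$ of each weight, so the $G_{I_n}$ are the
reductions of one polynomial $\tilde G$. For $G=m_p$ this polynomial is $f_p$.

Let $\cI$ be generated by all the $\tilde G$. The standard monomials span $\cR$
over $\kr[u]$. A relation among them lies in every $I_n$, and so is zero. If
$u^\gamma\nu$ is a term of $\tilde G-G$, then $\gamma\neq0$, and homogeneity gives
\[ \nu\prod_jm_{p_j}^{\gamma_j}=G\prod_j\mu_j^{\gamma_j}. \]
So $\nu<G$ if all $\mu_j<m_{p_j}$. Finally $u$ is a homogeneous regular
sequence in the positively graded ring $\cR$, with quotient $R$.
\end{proof}

\subsection{The main statement}
Fix a term order on $S$. If $\ini(I)=L$, the standard monomials are a basis of
$S/I$. We define $G_I$ and $g_p(I)$ as in Section \ref{sec:inf}, so that
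$G-G_I$ is the normal form of $G$.

\begin{theorem}\label{thm:main}
The map $I\mapsto(g_p(I))_{p\in P}$ is a bijection
\[ \{I\sus S\mid\ini(I)=L\}\longrightarrow
\bigoplus_{p\in P}\big\langle\,\mu\mid\mu\text{ is $p$-free and }\mu<m_p\,\big\rangle_\kr. \]
The coefficients of the reduced Gr\"obner basis of $I$ are polynomials in
those of the $g_p(I)$. The ideal $I$ is homogeneous for a grading of the
variables if and only if each $g_p(I)$ is homogeneous of degree $\deg m_p$.
If $L$ is Cohen--Macaulay, every such $I$ is Cohen--Macaulay of codimension $|P|$.
\end{theorem}

\begin{proof}
Given $(g_p)$ in the right side, list its monomials as $(p_j,\mu_j)$ and let
$a\in\kr^s$ be their coefficients. The list is positive. Let $I$ be obtained
from the ideal $\cI$ of Lemma \ref{lem:poly} by setting $u=a$. The element
$\tilde G(a,x)$ has initial term $G$, and the standard monomials are independent in
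$S/I$. Hence $\ini(I)=L$ and $G_I=\tilde G(a,x)$. In particular
$(m_p)_I=f_p(a,x)$, so $g_p(I)=g_p$. This proves surjectivity.

Suppose $I$ and $I'$ have initial ideal $L$ and $g_p(I)=g_p(I')$ for all $p$.
Let $G$ run through the minimal generators of $L$ and the $m_p$. Choose
positive weights for which $G$ is heavier than all other terms of $G_I$ and
$G_{I'}$. Homogenize $I$ and $I'$ with a variable $t$ of weight one. The
quotient rings are free over $\kr[t]$ with the standard monomials as basis,
\cite[Theorem 15.17]{Ei}. Modulo $t^n$ we get two deformations of $L$ with the
same $g_p$, and by Theorem \ref{thm:inf} they are equal. Letting $n$ grow we
find $G_I=G_{I'}$, so $I=I'$.

Thus every $I$ is a fiber of a family $\cI$, which gives the statement on
coefficients. If $I$ is homogeneous, so is $(m_p)_I$. Conversely, if each $g_p$ is
homogeneous of degree $\deg m_p$, the $u_j$ have degree zero and the
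$\tilde G(a,x)$ are homogeneous. Lastly, if $R$ is Cohen--Macaulay then so is
$\cR$, and by flatness the $u_j-a_j$ form a regular sequence in $\cR$.
\end{proof}

\begin{corollary}
Let $S$ be positively graded. The homogeneous ideals with initial ideal $L$
form an affine space. Its dimension is the number of pairs $(p,\mu)$ where $\mu$ is
$p$-free, of the same degree as $m_p$, and smaller than $m_p$. Each of
these ideals is a smooth point on its multigraded Hilbert scheme.
\end{corollary}

\begin{proof}
Only the last statement remains. The smooth locus is open and stable under
scaling of the variables. By Corollary \ref{cor:hilb} it contains $L$, which
is a limit of scalings of each of these ideals.
\end{proof}

\begin{example}
Continue Example \ref{ex:chain}, adjoining two variables $z_1,z_2$, and use a
diagonal order for the matrix
\[ \begin{bmatrix} x_1&x_2&x_3&z_2\\ z_1&y_1&y_2&y_3\end{bmatrix}. \]
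Its ideal of $2$-minors is the point
$(g_1,g_2,g_3)=(-z_1x_2,\,-y_1x_3,\,-z_2y_2)$. Since extra variables are
allowed in $V$, all the ideals $I(\ell)$ of \cite{Fl} are points of our affine
spaces in the same way.
\end{example}

\section{Prime ideals specializing to letterplace ideals}\label{sec:prime}

In this section $L=L(\cJ,P)$, with notation as in Example \ref{ex:lp}. We
construct an ideal which for general $P$ and $\cJ$ takes the place of the
determinantal ideal.

\subsection{The monomials}
Call $(p,\phi)$ a {\it first ascent} if $\phi\in\cJ$, $\phi(p)>0$, and
$\phi(r)=0$ for all $r<p$. For such a pair put
\[ \mu_{p,\phi}=\prod_{q\in P}\ \prod_{\phi(q)<i\leq\alpha(q)}x_{q,i}\ \cdot\
\prod_{q>p}\ \prod_{0\leq i<\phi(p)}x_{q,i}. \]
Take a lexicographic order in which the $x_{p,0}$ are the largest variables,
and $x_{p,0}>x_{q,0}$ whenever $p<q$.

\begin{lemma}\label{lem:mu}
The monomial $\mu_{p,\phi}$ is $p$-free and smaller than $m_p$.
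\end{lemma}

\begin{proof}
It is not in $\fp_\phi$, so it is standard. Let $e=\psi\cup\{(p,i),(p,i')\}$
be an edge with $\mu_{p,\phi}\notin\fp_e$. Then $i,i'\leq\phi(p)$ and
$\psi\leq\phi$ on $P\setminus\{p\}$. In particular $\psi(r)=0$ for $r<p$.
Also $\psi(q)\geq\phi(p)$ for $q>p$. If $\psi$ is isotone on
$P\setminus\{p\}$, both ends of $e$ are isotone and $\leq\phi$, and so are in
$\cJ$. Otherwise neither end is isotone. So $e$ is not a boundary edge, and
$\mu_{p,\phi}\in N_p$. Finally $x_{q,0}$ divides $\mu_{p,\phi}$ only when
$q>p$, while $x_{p,0}$ divides $m_p$.
\end{proof}

So the pairs $(p,\mu_{p,\phi})$ form a positive list. We let $I(\cJ,P)$ be the
ideal $\cI$ which Lemma \ref{lem:poly} associates to it.

\subsection{Normality}
\begin{theorem}\label{thm:prime}
The ideal $I(\cJ,P)$ is prime of codimension $|P|$, and its quotient ring is
normal and Cohen--Macaulay. For the lexicographic order above, with the $u_j$
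as smallest variables, its initial ideal is generated by $L(\cJ,P)$.

More generally, $\cR$ is a normal Cohen--Macaulay domain for every positive
list which contains, for each first ascent $(p,\phi)$, a pair $(p,\mu)$ with
$\mu$ dividing $\mu_{p,\phi}$.
\end{theorem}

\begin{proof}
The initial ideal, the codimension and the Cohen--Macaulay property are given by Lemmas
\ref{lem:poly} and \ref{lem:mu}. A normal positively graded $\kr$-algebra is a
domain, so it remains to show that $\cX=\Spec\cR$ is normal. We may assume
$\kr$ is algebraically closed. Let $X=\Spec R$ be the fiber $u=0$, and for
$W\sus V$ containing an element of $\cJ$ let $\eta_W\in X$ be the point given by
$\fp_W$.

Since $\cX$ is Cohen--Macaulay, each component of its non-normal locus has
codimension at most one. Such a component is a cone, so it meets $X$, in a set of
codimension at most one in $X$. At points lying on a single component of $X$,
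both $X$ and $\cX$ are regular. Hence it suffices to show that $\cX$ is normal
at $\eta_e$ for every inner edge $e=\psi\cup\{v,w\}$. Write $v=(p,i)$ and
$w=(p,i')$ with $i<i'$, and let $\phi=\psi\cup\{w\}$. We use induction on
$\sum_q\psi(q)$.

If all transversals in $W$ belong to $\cJ$, the $m_q$ generate $L$ at
$\eta_W$, and by flatness the $f_q$ generate $\cI$ there. The completed local
ring of $\cX$ at $\eta_W$ is then
\[ O_W=K[[x_W,u]]/(f_q\mid q\in P),\qquad K=\kr(x_z\mid z\notin W). \]

\medskip
\noindent 1. Suppose $\psi(r)=0$ for all $r<p$. Then $(p,\phi)$ is a first
ascent, and $\mu_{p,\phi}$ involves no variable indexed by $e$. So the linear part of
$f_p$ in $K[[x_e,u]]$ is a nonzero form in the $u_j$. For $q\neq p$ the linear
part of $f_q$ is a nonzero multiple of $x_{q,\psi(q)}$ plus a form in the $u_j$. These
linear parts are independent, so $O_e$ is regular.

\medskip
\noindent 2. Otherwise choose $r<p$ minimal with $\psi(r)>0$. Then $(r,\phi)$
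is a first ascent. Put $z=(r,\psi(r))$, $z'=(r,0)$ and $W=e\cup\{z'\}$. The four
transversals in $W$ are in $\cJ$. So $e'=W\setminus\{z\}$ is an inner edge, and
by induction $\cX$ is normal at $\eta_{e'}$. Since $i\geq\psi(r)$, the monomial
$\mu_{r,\phi}$ involves no variable indexed by $W$. Let $(r,\mu_j)$ be a pair of the list
with $\mu_j$ dividing it, and let $u'$ denote the parameters other than $u_j$.

We can solve $f_r=0$ for $u_j$, and $f_q=0$ for $x_{q,\psi(q)}$ when $q\neq p,r$.
Therefore
\[ O'=K[[x_W,u]]/(f_q\mid q\neq p)=K[[x_v,x_w,x_z,x_{z'},u']]. \]
Modulo $u'$, the series $f_r$ is a unit times $x_zx_{z'}$ plus a unit times $u_j$.
So $(u)O'=(u',x_zx_{z'})$, and this ideal is stable under the partial
derivatives $\partial_v,\partial_w$ of $O'$. Modulo this ideal $f_p$ is
$\kappa x_vx_w$ with $\kappa\in K^*$. Hence $\partial_vf_p$ and $\partial_wf_p$
generate a prime $\fq\sus O'$ of height two, contained in $(x_v,x_w,u)$.

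Suppose the hypersurface $O_W=O'/(f_p)$ is not normal. Then it is singular at
a prime of $O'$ of height at most two. This prime contains both derivatives,
so it is $\fq$. Then $O_W$ is not normal at the prime $(\fp_{e'},u)$, which
contains $\fq$ and lies over $\eta_{e'}$. This is a contradiction: the local
rings of $\cX$ are excellent, so normality at $\eta_{e'}$ passes to primes of
the completion lying over it. Thus $O_W$ is normal. Then $\cX$ is normal at
$\eta_W$, and so also at its generization $\eta_e$.
\end{proof}

\section{Global deformations and rigid algebras}\label{sec:global}

We return to any hereditarily connected $\cT$, and now allow lists which are
not positive. We need the following form of the approximation theorem of
Artin and Popescu, \cite{Po}, \cite{St}. Let $C$ be a finitely generated
$\kr$-algebra and $\mathfrak b\sus C$ an ideal, and suppose a finite system of
polynomial equations over $C$ has a solution in the $\mathfrak b$-adic
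completion. Then it has a solution, congruent to the given one modulo
$\mathfrak b^2$, in an \'etale $C$-algebra $E$ with $E/\mathfrak bE=C/\mathfrak b$.

For $E$ smooth over $\kr$, the algebra $E/\cI$ is {\it rigid} if every $E$-linear
map $\cI\to E/\cI$ is induced by a $\kr$-derivation of $E$. A list is
{\it complete} if for each $p$ the $\mu_j$ with $p_j=p$ generate the
$S$-module $N_p/L$.

\begin{theorem}\label{thm:global}
For every list there is an \'etale $\kr[u,x_V]$-algebra $E$ with $E/(u)=S$, and
an ideal $\cI\sus E$, such that $\cR=E/\cI$ is flat over $\kr[u]$, and $\cI$
reduces modulo $(u)^2$ to the deformation with $g_p=\sum_{p_j=p}u_j\mu_j$.
If the list is complete, $\cR$ may be chosen rigid. If the list is
positive, all this holds with $E=\kr[u,x_V]$ and $\cI$ as in Lemma \ref{lem:poly}.

In particular every first order deformation of $R$ lifts to a finitely
generated flat $\kr[t]$-algebra.
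\end{theorem}

\begin{proof}
Let $F_0$ be the row of minimal generators of $L$, and $M_0$ a matrix whose
columns generate its relations. Proposition \ref{pro:univ} gives compatible
deformations $I_n$ over $\kr[u]/(u)^n$. By flatness $F_0$ and $M_0$ lift to
matrices $F$ and $M$ over $S[[u]]$ with $FM=0$, where $F$ generates each $I_n$.
Approximate these by $F'$ and $M'$ over some $E$, and let $F'$ generate $\cI$.
All relations of $F_0$ lift to relations of $F'$. Hence $\cI/(u)\cI=L$ and
$\Tor_1^{\kr[u]}(\cR,\kr)=0$, so $\cR$ is flat over $\kr[u]$ at all primes
containing $(u)$. The flat locus is open, so $\cR$ becomes flat after inverting
an element of $1+(u)E$. By Theorem \ref{thm:inf} any first order deformation is
obtained from a suitable list by putting $u=\ep a$ with $a\in\kr^s$. Putting
$u=ta$ gives the last statement.

Now let the list be complete. Put $H=\Hom_E(\cI,\cR)$, and let $H'$ be the
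submodule induced by derivations. Modulo $(u)$, the derivation
$\partial/\partial u_j$ induces the map $L\to R$ which sends $m_{p_j}$ to
$\mu_j$ and the other $m_p$ to zero. By Corollary \ref{cor:hilb}b these maps
generate $\Hom_S(L,R)$. Suppose $\theta\in H$ takes values in $(u)^n\cR$. By
flatness it induces a map
\[ L=\cI/(u)\cI\longrightarrow(u)^n\cR/(u)^{n+1}\cR=\bigoplus_{|\gamma|=n}u^\gamma R. \]
So after subtracting an element of $H'$, it takes values in $(u)^{n+1}\cR$. By the
Artin--Rees lemma, a map with values in $(u)^n\cR$ lies in $(u)H$ when $n$ is
large. Thus $H=H'+(u)H$, and by Nakayama's lemma $H=H'$ after inverting an
element of $1+(u)E$. For a positive list the same argument applies to the ideal of
Lemma \ref{lem:poly}, and the graded Nakayama lemma gives $H=H'$ directly.
\end{proof}

For $L(2,P)$ with $P$ a rooted tree, the rigid ideal of \cite{FN} is positively
graded. For other posets a complete list need not be positive.

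\begin{example}
Let $P$ have elements $a_i,b_i$ for $i=1,2,3$, with $a_i<b_j$ when $i\neq j$, and let
$L=L(2,P)$. Let $\{i,j,l\}=\{1,2,3\}$. The boundary edges in direction $a_i$ come
from the isotone $\psi$ with $\psi(b_j)=0$ or $\psi(b_l)=0$. It follows that
$x_{b_j}x_{b_l}$ and $x_{a_j}x_{a_l}$ are minimal generators of $N_{a_i}/L$.
Dually $y_{a_j}y_{a_l}$ and $y_{b_j}y_{b_l}$ are minimal generators of
$N_{b_i}/L$. The degrees of the twelve corresponding parameters add up to
zero, so no complete list is positive.
\end{example}

We do not know whether one can always take $E=\kr[u,x_V]$ in Theorem
\ref{thm:global}.

\section{Proof that the deformations are unobstructed}\label{sec:proof}

We prove Theorem \ref{thm:inf} and Proposition \ref{pro:univ}. First we attach
a smoothing parameter to each edge and express it as a residue. Then we show
that the parameters of the boundary edges are the only obstructions.

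\subsection{The smoothing parameter of an edge}
In this subsection $A$ is any commutative ring and $\fn$ a nilpotent ideal. A
{\it perturbation} is a tuple $f=(f_p)_{p\in P}$ in $A[x_V]$ with
$f_p\equiv m_p$ modulo $\fn$. For $W\sus V$ put
$B_W=A[x_z^{\pm1}\mid z\notin W]$, so $B_W[x_W]$ is a localization of
$A[x_V]$. For a polynomial $h$, let $h|_W$ be the result of setting $x_z=0$ for
$z\in W$.

Let $\Lambda$ be an $A$-algebra and let $F_i\in\Lambda[y_1,\ldots,y_n]$ satisfy
$F_i\equiv y_i$ modulo $\fn$. The substitution $y_i\mapsto F_i$ is the identity
plus a nilpotent $\Lambda$-linear map, and so is an automorphism. Hence there
is a unique $\Lambda$-algebra map $\Lambda[y]\to\Lambda$ killing the $F_i$. Its
kernel is $(F_1,\ldots,F_n)$, and modulo $\fn$ it is evaluation at zero.
Applying this to unit multiples of the $f_q$, we get for each transversal
$\phi$, and each edge $e=\psi\cup\{v,w\}$ in direction $p$, retractions
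\begin{align*}
\rho_\phi&:B_\phi[x_\phi]\to B_\phi, & \ker\rho_\phi&=(f_q\mid q\in P),\\
\pi_e&:B_e[x_e]\to B_e[x_v,x_w], & \ker\pi_e&=(f_q\mid q\neq p).
\end{align*}
Whenever an edge is written in this way we put $\kappa=m_p/(x_vx_w)$, a unit of
$B_e$.

\begin{lemma}\label{lem:sigma}
Let $e=\psi\cup\{v,w\}$ be an edge in direction $p$.
\begin{itemize}
\item[a.] There are $X_v,X_w\in B_e[x_v,x_w]$, congruent to $x_v,x_w$ modulo
$\fn$, and $\sigma\in\fn B_e$ such that
\[ \pi_e(f_p)=\kappa X_vX_w+\sigma. \]
The element $\sigma=\sigma_e(f)$ is unique. So it commutes with change of the
pair $(A,\fn)$.
\item[b.] Let $\fa\sus\fn$ be an ideal with $\fa\fn=0$, and let $h=(h_q)$ have
coefficients in $\fa$. Then $\sigma_e(f+h)=\sigma_e(f)+h_p|_e$.
\end{itemize}
\end{lemma}

\begin{proof}
a. Suppose the equation holds up to an error with coefficients in $\fn^j$, as
it does for $j=1$. Write the error as $\sigma'+\kappa(x_vb+x_wb')$, where
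$\sigma'\in B_e$ and $\sigma',b,b'$ have coefficients in $\fn^j$. Replacing
$X_v,X_w,\sigma$ by $X_v+b'$, $X_w+b$, $\sigma+\sigma'$ leaves an error in
$\fn^{j+1}$. This proves existence. Now $X_v,X_w$ are coordinates on
$B_e[x_v,x_w]$. So $(X_v,X_w)$ is the ideal generated by the two partial
derivatives of $\pi_e(f_p)$, and $\sigma$ is the class of $\pi_e(f_p)$ modulo
this ideal.

b. The retraction $\pi'_e$ for $f+h$ agrees with $\pi_e$ modulo $\fa$. The
monomial $m_p$ does not involve $x_\psi$, and $f_p-m_p$ has coefficients in $\fn$.
Hence $\pi_e'(f_p+h_p)=\pi_e(f_p)+h_p|_\psi$. Apply the step in a once to the
error $h_p|_\psi$. As $\fa\fn=0$, no error remains.
\end{proof}

If $A$ is a $\QQ$-algebra, the logarithm and the inverses in
\[ \Psi_p(f)=m_p\,\log\Big(\frac{f_p}{m_p}\Big)\prod_{q\neq p}\frac{m_q}{f_q} \]
are finite sums, so $\Psi_p(f)$ is a Laurent polynomial over $A$. The point of
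the next lemma is that $\Psi_p(f)$ depends only on the direction of the edge.

\begin{lemma}\label{lem:residue}
Let $A$ be a $\QQ$-algebra and $e=\psi\cup\{v,w\}$ an edge in direction $p$.
If $\fn\,\sigma_e(f)=0$, then $\sigma_e(f)$ is the sum of those terms of
$\Psi_p(f)$ in which every $x_z$ with $z\in e$ has exponent zero.
\end{lemma}

\begin{proof}
For $q\neq p$ put $y_q=x_{\psi_q}$ and $F_q=y_qf_q/m_q\in B_e[x_v,x_w][y]$. Let
$\Lambda=B_e[x_v^{\pm1},x_w^{\pm1}]$, and extend $\pi_e$ to a retraction
$\Lambda[y]\to\Lambda$. For $H\in\Lambda[y]$ let $\lambda(H)\in\Lambda$ be the
constant term, with respect to $y$, of $H\prod_{q\neq p}y_q/F_q$. The expansion
\[ y_q/F_q=\sum_{i\geq0}(1-F_q/y_q)^i \]
has negative powers of $y_q$, but of no other $y_r$, nor of $x_v$ or $x_w$. So
if $H$ is a multiple of $F_q$, every term of $H\prod_r y_r/F_r$ has positive
degree in $y_q$, and $\lambda(H)=0$. Since $\lambda$ is $\Lambda$-linear we get
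\[ \lambda(H)=\delta\,\pi_e(H),\qquad\text{where }
\delta=\lambda(1)\in B_e[x_v,x_w],\quad\delta\equiv1\bmod\fn. \]

Take $H=m_p\log(f_p/m_p)$, which lies in $\Lambda[y]$. Then $\lambda(H)$ is the
part of $\Psi_p(f)$ not involving $x_\psi$. With $\sigma=\sigma_e(f)$ we have
$\fn\sigma=0$, and so
\[ \frac{\pi_e(f_p)}{m_p}=\frac{X_v}{x_v}\cdot\frac{X_w}{x_w}\cdot
\Big(1+\frac{\sigma}{m_p}\Big). \]
Taking logarithms gives
\[ \lambda(H)=\delta m_p\log(X_v/x_v)+\delta m_p\log(X_w/x_w)+\sigma. \]
All terms of the first summand have positive degree in $x_w$, and all terms of
the second have positive degree in $x_v$. So the part involving neither is $\sigma$.
\end{proof}

\subsection{Boundary edges and flatness}
Now let $(A,\fn)$ be a test ring, and write $\oB_W=B_W/\fn B_W$. For a
perturbation $f$ put
\[ I(f)=\{F\in A[x_V]\mid\rho_\phi(F)=0\text{ for all }\phi\in\cT\}. \]
We use two standard facts. A surjection of $A$-modules with flat target is an
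isomorphism if it is so modulo $\fn$. A map of free $A$-modules is injective if
it is so modulo $\fn$.

\begin{lemma}\label{lem:nec}
If a deformation $I$ of $L$ contains $f$, then $I=I(f)$, and $\sigma_e(f)=0$ for
every boundary edge $e$.
\end{lemma}

\begin{proof}
For $\phi\in\cT$ consider the surjection
$B_\phi=B_\phi[x_\phi]/(f)\to B_\phi[x_\phi]/I$. Its target is flat, and modulo $\fn$ it is an
isomorphism. So it is an isomorphism, and $I\sus I(f)$. The
induced map $A[x_V]/I\to\prod_{\phi\in\cT}B_\phi$ is injective modulo $\fn$,
and so injective. Thus $I=I(f)$.

Let $e$ be a boundary edge with $\psi\cup\{v\}\in\cT$. The image under $\pi_e$ of
the localization of $I$ is an ideal of $B_e[x_v,x_w]$ with flat quotient, which
reduces to $(x_v)$. So it is generated by one element $X_v\equiv x_v$. It
contains $\pi_e(f_p)$, which therefore is $\kappa X_vX_w$ with $X_w\equiv x_w$.
\end{proof}

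The next lemma is where hereditary connectedness is used.

\begin{lemma}\label{lem:suff}
Let $\ep\in\fn$ be nonzero with $\ep\fn=0$. Suppose the reduction of $f$ modulo
$\ep$ lies in a deformation $\overline I$ over $A/(\ep)$. For each boundary edge write
$\sigma_e(f)=\ep s_e$ with $s_e\in\oB_e$, as we may by Lemma \ref{lem:nec}.
\begin{itemize}
\item[a.] If all $s_e$ are zero, then $I(f)$ is a deformation of $L$.
\item[b.] Each $s_e$ is a polynomial.
\end{itemize}
\end{lemma}

\begin{proof}
\noindent 1. {\it The obstruction.}
Embed $R$ in $Q=\prod_{\phi\in\cT}\oB_\phi$ by $H\mapsto(H|_\phi)_\phi$. For
$G\in L$ choose a lift $G'\in A[x_V]$ whose image modulo $\ep$ is in
$\overline I$. By Lemma \ref{lem:nec}, $\rho_\phi(G')=\ep r_\phi$ for an element
$r=(r_\phi)\in Q$. By flatness of $\overline I$, two choices of $G'$ differ by
$\ep H+\sum a_iG_i'$, where $H\in S$, $a_i\in\fn$, and the $G_i'$ map into
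$\overline I$. This changes $r$ by the image of $H$. So we get an $S$-linear map
\[ o:L\to Q/R,\qquad G\mapsto r. \]
Taking $G'=f_p$ shows $o(m_p)=0$.

If $o=0$, then after subtracting some $\ep H$ every $G\in L$ lifts to $I(f)$. So
the standard monomials span $A[x_V]/I(f)$. They are independent over $A$,
because their images in $\prod B_\phi$ are independent modulo $\fn$. Then
$I(f)$ is a deformation.

\medskip
\noindent 2. {\it The obstruction at a boundary edge.}
Let a subscript $W$ on $L,R,Q,o$ denote the result of inverting the $x_z$ with
$z\notin W$. Thus $Q_W=\prod_{\phi\in\cT_W}\oB_\phi$. Let $e=\psi\cup\{v,w\}$ be a
boundary edge in direction $p$, with $\phi=\psi\cup\{v\}\in\cT$. Then $L_e$ is
generated by $x_v$ and the $m_q$, and $R_e=\oB_e[x_w]$. On $B_e[x_e]$ the map
$\rho_\phi$ factors through $\pi_e$, so
\[ 0=\rho_\phi(f_p)=\kappa\,\rho_\phi(X_v)\rho_\phi(X_w)+\ep s_e. \]
Here $\rho_\phi(X_w)\equiv x_w$ is a unit of $B_\phi$. Hence
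$\rho_\phi(X_v)=-\ep s_e/(\kappa x_w)$. In particular, by Lemma \ref{lem:nec}, $X_v$ maps into the
localization of $\overline I$, and so it may be used as the lift of $x_v$. We get
\begin{equation}\label{eq:obs}
o_e(x_v)=-\frac{s_e}{\kappa x_w}\quad\text{modulo }\oB_e[x_w].
\end{equation}

\medskip
\noindent 3. {\it Proof of a.}
We claim that $r\in Q$ is in $R$ if its image lies in $R_W$ for every $W$ of
the form $\phi\cup\{z\}$ with $\phi\in\cT$ and $z\notin\phi$. These conditions
show that each $r_\phi$ is a polynomial, and that $r_\phi|_e=r_{\phi'}|_e$ for each inner
edge $e$ with ends $\phi,\phi'$. Let $\nu$ be a monomial and $U$ the set of $z$ such that
$x_z$ does not divide $\nu$. Then $\nu$ can occur in $r_\phi$ only for
$\phi\in\cT_U$. Since $\cT_U$ is connected, it has the same coefficient in
all these $r_\phi$. The polynomial with these coefficients maps to $r$, which
proves the claim.

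If $W=\phi\cup\{z\}$ is not a boundary edge, all transversals in $W$ are in
$\cT$. Then the $m_q$ generate $L_W$, and $o_W=0$. If $W$ is a boundary edge, $o_W=0$
by \eqref{eq:obs} and the hypothesis. So $o=0$, and a follows by step 1.

\medskip
\noindent 4. {\it Proof of b.}
Keep the notation of step 2. Let $z\notin e$ and $W=e\cup\{z\}$. We must show
that $s_e\in\oB_W[x_z]$. Put $G=x_v$ if every element of $\cT_W$ contains $v$, and
$G=x_vx_z$ otherwise. An element of $\cT_W$ not containing $v$ must contain $z$,
so $G\in L_W$. Let $r\in Q_W$ represent $o_W(G)$. By \eqref{eq:obs},
\begin{equation}\label{eq:rphi}
r_\phi\in-\frac{G}{m_p}\,s_e+\oB_e[x_w].
\end{equation}
Note that the $\phi$-component of an element of $R_W$ lies in $\oB_W[x_w,x_z]$.

Suppose $G$ divides $m_p$. Since $o(m_p)=0$ we have $(m_p/G)r\in R_W$. By
\eqref{eq:rphi} its $\phi$-component is in $-s_e+x_w\oB_e[x_w]$. So
$s_e\in\oB_W[x_z]$.

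In the remaining case $G=x_vx_z$, and $z\in V_q$ for some $q\neq p$. Let
$z'=\psi_q$ and $\psi'=(\psi\setminus\{z'\})\cup\{z\}$. There are four
transversals in $W$. Of these $\psi\cup\{w\}$ is not in $\cT$, so by the choice
of $G$ the transversal $\psi'\cup\{w\}$ is in $\cT$. Since $\cT_W$ is connected,
$\chi=\psi'\cup\{v\}$ is also in $\cT$. After localizing, $x_wG$ and $x_{z'}G$ are
multiples of $m_p$ and $m_q$. Hence $x_wr$ and $x_{z'}r$ are in $R_W$. So
$x_wr_\chi$ and $x_{z'}r_\chi$ both lie in $\oB_W[x_w,x_{z'}]$, and then so does
$r_\chi$. It follows that the element $x_wr$ of $R_W$ vanishes when all variables
indexed by $W$ are set to zero. Its $\phi$-component is therefore an element of
$\oB_W[x_w,x_z]$ without constant term. By \eqref{eq:rphi} this component is in
$-x_zs_e/\kappa+x_w\oB_e[x_w]$. Thus $x_zs_e/\kappa\in x_z\oB_W[x_z]$. As
$\kappa$ is a unit of $\oB_W$, we again get $s_e\in\oB_W[x_z]$.
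\end{proof}

\begin{corollary}\label{cor:crit}
A perturbation $f$ over a test ring lies in a deformation of $L$ if and only if
$\sigma_e(f)=0$ for all boundary edges. The deformation is then $I(f)$.
\end{corollary}

\begin{proof}
Use Lemmas \ref{lem:nec} and \ref{lem:suff}a, and induction on the length of $A$.
\end{proof}

\subsection{The universal equations}

\begin{proof}[Proof of Proposition \ref{pro:univ}]
We construct $f$ modulo $(u)^n$ by induction on $n$, so that a holds and
$\sigma_e(f)=0$ over $\ZZ[u]/(u)^n$ for all boundary edges. For $n=2$ take
$h_p=0$. This works by Lemma \ref{lem:sigma}b, since $\mu_j|_e=0$ for each boundary
edge $e$ in direction $p_j$.

Suppose $f$ is constructed modulo $(u)^n$, with $n\geq2$. Regard it as a perturbation over
$A=\ZZ[u]/(u)^{n+1}$, without terms of degree $n$ in $u$, and put $\fn=(u)$ and
$\fa=(u)^n$. For each boundary edge, $\sigma_e(f)$ has coefficients in $\fa$. The ring
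$A$ embeds in $A\otimes\QQ$, so we may study $\sigma_e(f)$ over $\QQ$.

First, $\sigma_e(f)$ is a polynomial. Indeed, let $u^\gamma$ be a monomial of
degree $n$, and divide $A\otimes\QQ$ by all other monomials of degree $n$. By Corollary
\ref{cor:crit}, Lemma \ref{lem:suff}b applies with $\kr=\QQ$ and
$\ep=u^\gamma$. It shows that the coefficient of $u^\gamma$ in $\sigma_e(f)$ is a
polynomial.

Next let $h'_p$ be the sum of those terms of $\Psi_p(f)$ whose $x$-part is a
monomial of $S$ not in $N_p$. It is homogeneous of degree $\deg m_p$, as
$\Psi_p(f)$ is. Each such monomial lies outside $\fp_e$ for some boundary edge $e$
in direction $p$. By Lemma \ref{lem:residue} the corresponding term is then a term of
$\sigma_e(f)$. Hence $h'_p$ has coefficients in $\fa$, and in particular they are
integral. By the same lemma, and since $\sigma_e(f)$ is a polynomial,
\[ h'_p|_e=\sigma_e(f)\quad\text{for every boundary edge $e$ in direction $p$.} \]
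Lemma \ref{lem:sigma}b now gives $\sigma_e(f-h')=0$ over $A$ for all boundary
edges. Replacing $f$ by $f-h'$ completes the induction.

Given a test ring $(A,\fn)$ over any field and $a\in\fn^{\oplus s}$, the
substitution $u\mapsto a$ factors through some $\ZZ[u]/(u)^n$. So
$\sigma_e(f(a,x))=0$ for all boundary edges. By Corollary \ref{cor:crit},
$f(a,x)$ lies in a unique deformation. This deformation is the intersection of the
contractions to $A[x_V]$ of the ideals generated by $f(a,x)$ in the rings
$B_\phi[x_\phi]$, $\phi\in\cT$. So it is homogeneous whenever the $f_p(a,x)$ are.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
Given $(g_p)$, list its monomials, and let $a\in\fn^{\oplus s}$ be their coefficients.
Let $I$ be the deformation containing $f(a,x)$. All monomials of
$f_p(a,x)-m_p$ are standard, so $f_p(a,x)=(m_p)_I$, and its $p$-free part is
$g_p$. This proves surjectivity.

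Let $I$ and $I'$ be deformations with the same $g_p$, and put $f_p=(m_p)_I$ and
$f'_p=(m_p)_{I'}$. The difference $h_p=f'_p-f_p$ involves only standard monomials
which are not $p$-free, that is, only monomials outside $N_p$. Suppose all $h_p$
have coefficients in $\fn^j$, as they do for $j=1$. Over $A/\fn^{j+1}$, Lemmas
\ref{lem:nec} and \ref{lem:sigma}b give $h_p|_e=0$ for every boundary edge $e$ in
direction $p$. Each monomial outside $N_p$ survives in one of these
restrictions, so $h_p$ has coefficients in $\fn^{j+1}$. Hence $f=f'$, and
$I=I(f)=I'$ by Lemma \ref{lem:nec}.
\end{proof}

\end{document}
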